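# COVERINGS OF VERTICAL SEGMENTS: ALL LENGTHS AND ALL COEFFICIENTS

Claude

*Autonomous unpublished manuscript*

**1.** Throughout, $f(z)=a_0+a_1z+\dots$ is nonconstant and regular in the disk $U=\{|z|<1\}$, and $w=u+iv$. Univalence is not assumed. For $l>0$, let $X_l(f)$ be the open set of those $u$ for which $f(U)$ contains a segment of the line $\operatorname{Re}w=u$ longer than $l$.

Hayman [1] asked whether $X_l(f)=\varnothing$ implies $|a_1|\le 2l/\pi$. Dubinin outlined a proof in [2]. In [3] he treated schlicht functions in detail and showed that the extremal function is the map
$$p(z)=\frac l\pi\ln\frac{1+z}{1-z}$$
onto the strip $|v|<l/2$. We strengthen this theorem in two directions. For every $l$ we find the exact lower bound for the measure of $X_l(f)$ in terms of $|a_1|$. We also show that Hayman's hypothesis gives the bound $2l/\pi$ for all the coefficients $a_n$, $n\ge1$, together with exact bounds for integral means. (Dubinin's inequality, applied at every point of $U$ and combined with Cauchy's estimate, bounds $|a_n|$ by a quantity tending to $el/\pi$.)

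For $d>0$ let $C(l,d)$ be the plane slit along the rays $|u|\ge d/2$, $v\in l/2+l\mathbb Z$, and let $C(l,0)$ be the strip $|v|<l/2$. The function
$$P_{l,d}(z)=\frac l\pi\operatorname{artanh}\operatorname{sn}\Big(\frac{4K(k)}\pi\arctan z,\,k\Big),\qquad k=\tanh\frac{\pi d}{2l},$$
maps $U$ conformally onto $C(l,d)$. Here $K(k)$ is the complete elliptic integral of the first kind with modulus $k$, and $P_{l,0}=p$. For $\varphi$ subharmonic in $U$ we write
$$M(\varphi)=\sup_{r<1}\frac1{2\pi}\int_{-\pi}^{\pi}\varphi(re^{i\theta})\,d\theta,$$
and we put $\|f\|_q=M(|f|^q)^{1/q}$.

**THEOREM 1.** *1. If $\operatorname{mes}X_l(f)\le d<\infty$, then*
$$|a_1|\le\frac{4l}{\pi^2}\,K\Big(\tanh\frac{\pi d}{2l}\Big),\tag{1}$$
*with equality exactly for $f(z)=a_0+P_{l,d}(\varepsilon z)$, $|\varepsilon|=1$. Moreover, $\|f-a_0\|_2\le\|P_{l,d}\|_2$.*

*2. If $X_l(f)$ contains no interval longer than $b$, $0<b<\infty$, then $|a_1|\le|L'(0)|$. Here $L$ is a universal covering map of $U$ onto the complement of the set $(b+il)/2+b\mathbb Z+il\mathbb Z$, with $L(0)=0$. Equality holds exactly for $f(z)=a_0+L(\varepsilon z)$, $|\varepsilon|=1$.*

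Dubinin's inequality is the case $d=0$ of (1).

**COROLLARY.** *Let $f(0)=0$, $f'(0)=1$, $0<l<\pi/2$, and define $k\in(0,1)$ by $K(k)=\pi^2/(4l)$. Then*
$$\operatorname{mes}X_l(f)\ge d(l):=\frac l\pi\ln\frac{1+k}{1-k},$$
*with equality only for the schlicht function $P_{l,d(l)}$.*

Indeed, the right side of (1) is strictly increasing in $d$ and equals $1$ at $d=d(l)$.

**THEOREM 2.** *Suppose that $f(U)$ contains no vertical segment longer than $l$. Then:*

*1. For every $n\ge1$,*
$$|a_n|\le 2l/\pi,$$
*with equality exactly for $f(z)=a_0+p(\varepsilon z^n)$, $|\varepsilon|=1$.*

*2. For every convex function $\Phi:\mathbb R\to\mathbb R$ and $0<r<1$,*
$$\int_{-\pi}^{\pi}\Phi\big(\operatorname{Re}(f(re^{i\theta})-a_0)\big)\,d\theta\le\int_{-\pi}^{\pi}\Phi\big(\operatorname{Re}p(re^{i\theta})\big)\,d\theta .$$

*3. For $0<q\le2$ we have $\|f-a_0\|_q\le\|p\|_q$. In particular, $\sum_{n\ge1}|a_n|^2\le l^2/2$.*

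Both theorems rest on a symmetrization principle for arbitrary domains. Fix $0<l\le\infty$, and call a bounded measurable set $A\subset\mathbb R$ *short* if $\operatorname{diam}A\le l$. For a plane set $E$ put $E_u=\{v:u+iv\in E\}$. Given a domain $\Omega$, let $m(u)$ be the supremum of the measures of short subsets of $\Omega_u$. Let $X$ be the set of $u$ for which $\Omega_u$ contains a closed interval of length $l$; thus $X=X_l(f)$ when $\Omega=f(U)$. Define
$$\Omega^l=\{u+iv:\ u\in X\ \text{ or }\ \operatorname{dist}(v,l\mathbb Z)<m(u)/2\}.$$
For $l=\infty$ we agree that $X=\varnothing$ and $l\mathbb Z=\{0\}$. The set $\Omega^l$ is open, because $X$ is open and $m$ is lower semicontinuous.

**THEOREM 3.** *Let $f(U)\subset\Omega$, let $f(0)$ be real, and suppose $\Omega^l\ne\mathbb C$. Let $F$ be a universal covering map of $U$ onto the component of $\Omega^l$ containing $f(0)$, with $F(0)=f(0)$. Then:*

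*1. $|f'(0)|\le|F'(0)|$, with equality only if $f(z)=F(\varepsilon z)$, $|\varepsilon|=1$.*

*2. $M(\Phi(\operatorname{Re}f))\le M(\Phi(\operatorname{Re}F))$ for every convex $\Phi:\mathbb R\to\mathbb R$.*

The set $\Omega^\infty$ is the Steiner symmetrization of $\Omega$, and for it the first inequality is the classical principle of Pólya, Szegő and Hayman (see [1]). If $\Omega$ has period $il$, then $\Omega^l$ is a circular symmetrization in logarithmic coordinates, and the first inequality is due to Weitsman [5]. The point of Theorem 3 is that $\Omega$ need not be periodic.

In place of the extremal metric used in [3], we use a form of Baernstein's star function [4], which Weitsman applied to the equation of the hyperbolic metric. The idea of restricting the star function to sets of bounded diameter comes from the work of Fryntov [6] and Baernstein [7]. The closest earlier result of this kind is that of Baernstein, Eremenko, Fryntov and Solynin [8]. They showed that a rectangular lattice is extremal for the hyperbolic metric among the domains $\mathbb C\setminus(S\times2\pi\mathbb Z)$, where $S$ meets every interval of a given length. The inequality in part 2 of Theorem 1 extends their result to arbitrary domains.

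**Remark 1.** In [3] the long segment is also shown to be accessible from $f(0)$ along a graph $v=v(u)$. We do not extend that assertion, and Theorem 2 fails if only accessible segments are restricted. To see this, slit the plane along the polygonal line with successive vertices $1+i,\,-1+i,\,-1-i,\,2-i,\,2+2i$, continued horizontally to the left to infinity. The vertical segments accessible from $0$ have length at most $3$. But the Riemann map has a double pole on $\partial U$, so its coefficients are unbounded.

We also leave open whether part 3 of Theorem 2 holds for $q>2$, and whether in part 2 of Theorem 1 it suffices that $f(U)$ contain no closed rectangle with horizontal side $b$ and vertical side $l$.

**2. Notation and Auxiliary Propositions.** We fix $l\in(0,\infty]$ and a domain $\Omega$ with $\Omega^l\ne\mathbb C$. Then both $\Omega$ and $\Omega^l$ omit infinitely many points. The set $\Omega^l$ is symmetric about the real axis, and it has period $il$ if $l<\infty$.

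Let $G$ be the component of $\Omega^l$ containing the projection of $\Omega$ on the real axis. If $X\neq\varnothing$, then $G=\Omega^l$. If $X=\varnothing$, then $G=\{|v|<m(u)/2\}$, and $\Omega^l$ is the disjoint union of the sets $G+it$, $t\in l\mathbb Z$.

For an open set $E$ omitting at least two points, $R_E(w)$ denotes the hyperbolic radius. This is $|F'(0)|$ for a universal covering map $F$ of $U$ onto a component of $E$ with $F(0)=w$. We use the following standard facts.

- If $f(U)\subset E$, then $|f'(0)|\le R_E(f(0))$, with equality only for covering maps.
- The function $\psi=\ln R_E$ is real-analytic in $E$, and $\Delta\psi=-4e^{-2\psi}$.
- Extended by zero outside $E$, the function $R_E$ is continuous in $\mathbb C$.
- If domains $D_n$ increase to $\Omega$, then $R_{D_n}$ increases to $R_\Omega$.

In what follows $D$ is a bounded domain with $\overline D\subset\Omega$. Let $D^*$ be the closure of the set of points $u+iv$ such that $D_u$ contains a nonempty short set of measure at least $2|v|$. Together with a point $u+is$, the set $D^*$ contains the segment joining it to $u-is$.

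**Proposition 1.** *$D^*$ is a compact subset of $G$.*

*Proof.* Clearly $D^*$ is bounded. Choose $\delta>0$ so that the closed axis-parallel squares of side $2\delta$ centered at points of $D$ lie in $\Omega$. Let $A\subset D_u$ be nonempty and short, let $\operatorname{mes}A\ge2|v|$, and let $|u'-u|\le\delta$. Then $\Omega_{u'}$ contains $A'=A+[-\delta,\delta]$.

Take a closed interval $J\supset A$ of length $l$ (with $J=\mathbb R$ if $l=\infty$). If $J\subset A'$, then $u'\in X$. Otherwise some point of $J$ is at distance at least $\delta$ from $A$. Between this point and the nearest point of $\overline A$ there is an open interval of length $\delta$ contained in $(J\cap A')\setminus A$. Hence $m(u')\ge\operatorname{mes}A+\delta$.

In both cases $u'+iv'\in G$ for $|v'-v|<\delta/2$. So the set whose closure is $D^*$ lies in $G$ together with its $\delta/2$-neighborhood. ∎

**Proposition 2.** *Let a short set $A$ be a finite union of nondegenerate closed intervals, with $0<\operatorname{mes}A<l$. For all small $\tau>0$ there are short sets $A^+,A^-\subset(A+\tau)\cup(A-\tau)$ such that*
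$$\operatorname{mes}A^\pm=\operatorname{mes}A\pm2\tau,\qquad \mathbf 1_{A^+}+\mathbf 1_{A^-}=\mathbf 1_{A+\tau}+\mathbf 1_{A-\tau}.$$

*Proof.* If $A$ is an interval, take the union and the intersection of $A+\tau$ and $A-\tau$. Otherwise let $c$ be the left end of the second component of $A$. For small $\tau$ the interval $I=(c-\tau,c+\tau)$ is contained in $A-\tau$ and lies in the first gap of $A+\tau$. Put $A^+=(A+\tau)\cup I$ and $A^-=(A-\tau)\setminus I$. Neither set has diameter greater than that of $A$. ∎

Given functions $\psi$ in $D$ and $\psi_0$ in $\Omega^l$, and a short set $A\subset D_u$ of measure $2s$, put
$$T(u,A)=\int_A\psi(u+iv)\,dv-\int_{-s}^{s}\psi_0(u+iv)\,dv .$$
In integrals with respect to $v$ we shall omit the argument $u+iv$.

**Proposition 3.** *Let $\psi_0\in C^2(\Omega^l)$, with period $il$ if $l<\infty$, and put $g=\min_{D^*}\psi_0$. Let $\psi$ be real-analytic in $D$, and let $Q=\{w\in D:\psi(w)\ge g\}$ be compact. If $T$ takes a positive value, then it attains its maximum at a pair $(u,A)$ such that $A$ is compact, $\operatorname{mes}A=2s>0$, and*
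$$\int_A\Delta\psi\,dv\le\int_{-s}^s\Delta\psi_0\,dv.\tag{2}$$

*Proof.* Let $\tilde\psi=\psi$ on $Q$ and $\tilde\psi=g$ on $\mathbb C\setminus Q$. This function is uniformly continuous. Put $\lambda=\min(l,\operatorname{diam}D)$. For $0\le s\le\lambda/2$, let $B(u,c,s)$ be the largest value of $\int_A\tilde\psi\,dv$ over sets $A\subset[c,c+\lambda]$ of measure $2s$. The function $B$ is continuous. Consequently
$$B(u,c,s)-\int_{-s}^s\psi_0\,dv$$
attains a maximum $\mu$ when $u+is\in D^*$, $s\ge0$, and $c\in\operatorname{Im}\overline D$. Since $\psi\le\tilde\psi$ in $D$, we have $\mu\ge\sup T>0$.

Take a set realizing $\mu$ and delete its part outside $Q_u$, reducing $s$ accordingly. If the deleted part has measure $\sigma$, the integral of $\tilde\psi$ decreases by $g\sigma$, and that of $\psi_0$ by at least $g\sigma$. The remaining set $A\subset Q_u\cap[c,c+\lambda]$ therefore satisfies $T(u,A)\ge\mu$. Thus it maximizes $T$, and its measure $2s$ is positive.

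In particular, $A$ maximizes the integral of $\psi$ among subsets of $Q_u\cap[c,c+\lambda]$ of measure $2s$. Hence, for some $t\ge g$ and up to a null set, $A$ lies between the parts of $D_u\cap[c,c+\lambda]$ where $\psi>t$ and where $\psi\ge t$. On each component of $D_u$ the function $\psi$ is analytic, and it is less than $g$ near the ends. So the roots of $\psi(u+iv)=t$ are isolated. As they form a compact set, they are finite in number. We may therefore take $A$ to be a finite union of nondegenerate closed intervals in $D_u$.

The function $T(\cdot,A)$ is defined near $u$ and has a maximum at $u$. This gives
$$\int_A\psi_{uu}\,dv\le\int_{-s}^s(\psi_0)_{uu}\,dv.$$
It remains to prove the same inequality for the second derivatives in $v$.

Suppose $2s<l$, and put $I(t)=\int_{-t}^t\psi_0\,dv$. For small $\tau$ the sets $A^\pm$ of Proposition 2 lie in $D_u$. The inequality $T(u,A^+)+T(u,A^-)\le2T(u,A)$ reads
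$$\Big(\int_{A+\tau}+\int_{A-\tau}-\,2\int_A\Big)\psi\,dv\le I(s+\tau)+I(s-\tau)-2I(s).$$
Dividing by $\tau^2$ and letting $\tau\to0$, we obtain $\int_A\psi_{vv}\,dv\le I''(s)=\int_{-s}^s(\psi_0)_{vv}\,dv$.

Suppose $2s=l$. The inequalities $T(u,A\pm\tau)\le T(u,A)$ give $\int_A\psi_{vv}\,dv\le0$, while $\int_{-s}^s(\psi_0)_{vv}\,dv=0$ by periodicity. ∎

**Proposition 4.** *For every compact short set $A\subset\Omega_u$ of measure $2s$,*
$$\int_A\ln R_\Omega\,dv\le\int_{-s}^s\ln R_{\Omega^l}\,dv.\tag{3}$$
*In particular,*
$$R_\Omega(u+iv)\le R_{\Omega^l}(u),\qquad u+iv\in\Omega.\tag{4}$$

*Proof.* The functions $\psi=\ln R_D$ and $\psi_0=\ln R_{\Omega^l}$ satisfy the hypotheses of Proposition 3, since $\psi\to-\infty$ at $\partial D$. Suppose that $T$ takes a positive value, and let $(u,A)$ be the maximizing pair.

For real $t$ put $A_t=\{v\in A:\psi>t\}$ and $2s_t=\operatorname{mes}A_t$. Since $T(u,A_t)\le T(u,A)$,
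$$\int_A(t-\psi)^+dv=\int_{A\setminus A_t}(t-\psi)\,dv\le\int_{s_t<|v|<s}(t-\psi_0)\,dv\le\int_{-s}^s(t-\psi_0)^+dv .$$
For large $t$ the extreme terms differ by $T(u,A)>0$. Using the identity $e^{-2x}=4\int_{\mathbb R}(t-x)^+e^{-2t}\,dt$, we conclude that
$$\int_Ae^{-2\psi}\,dv<\int_{-s}^se^{-2\psi_0}\,dv .$$
This contradicts (2), because $\Delta\psi=-4e^{-2\psi}$ and $\Delta\psi_0=-4e^{-2\psi_0}$.

Thus $T\le0$. Exhausting $\Omega$ by domains $D$ gives (3), and shrinking an interval $A$ to a point gives (4). ∎

**Proposition 5.** *Let $f$ and $F$ be as in Theorem 3. Let $\Psi$ be real-analytic in $\mathbb C$, with $h=\Delta\Psi>0$. Assume one of the following:*

*a) $\Psi$ depends only on $u$;*

*b) $X=\varnothing$, and for each $u$ the function $h(u+iv)$ is a nonincreasing function of $|v|$.*

*Then $M(\Psi\circ f)\le M(\Psi\circ F)$.*

*Proof.* We may assume that the right side is finite. It is then the value at $0$ of the least harmonic majorant of $\Psi\circ F$. This majorant is invariant under the covering transformations. Hence it has the form $H\circ F$, where $H$ is the least harmonic majorant of $\Psi$ in $G$. Since $h>0$, we have $H-\Psi>0$.

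Fix $\eta>0$ and put $\psi_0=(1+\eta)(H-\Psi)$ in $G$. If $X\neq\varnothing$, then a) holds, $G=\Omega^l$, and $\psi_0$ is periodic by the uniqueness of $H$. If $X=\varnothing$, we extend $\psi_0$ to the other components of $\Omega^l$ by periodicity.

Fix $r<1$, and choose $D$ with smooth boundary so that it contains $f(\{|z|\le r\})$. Let $H_D$ be harmonic in $D$ with boundary values $\Psi$, and put $\psi=H_D-\Psi\ge0$. Proposition 3 applies, since $g>0$ and $\psi$ vanishes on $\partial D$. If $T$ took a positive value, (2) would give
$$\int_Ah\,dv\ge(1+\eta)\int_{-s}^sh\,dv.$$
This is impossible, since $0<\int_Ah\,dv\le\int_{-s}^sh\,dv$ under either assumption.

So $T\le0$, and therefore $\psi(f(0))\le\psi_0(f(0))$. Letting $\eta\to0$, we find
$$\frac1{2\pi}\int_{-\pi}^\pi\Psi(f(re^{i\theta}))\,d\theta\le H_D(f(0))\le H(f(0))=M(\Psi\circ F).\qquad∎$$

**3. Proofs of the Theorems.**

*Proof of Theorem 3.* After a real translation we may assume $f(0)=0$. By (4),
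$$|f'(0)|\le R_\Omega(0)\le R_{\Omega^l}(0)=|F'(0)|.$$

Suppose that equality holds throughout. Put $\psi=\ln R_\Omega$ and $\psi_0=\ln R_{\Omega^l}$. Near $0$ write $\psi-\psi_0=\alpha+\beta$, where $\alpha$ is even and $\beta$ is odd in $v$. Both functions are real-analytic and vanish at $0$. Since $\psi_0$ is even in $v$,
$$\Delta\alpha=4e^{-2\psi_0}(1-e^{-2\alpha}\cosh2\beta),\qquad \Delta\beta=4e^{-2\psi_0-2\alpha}\sinh2\beta .$$
Hence, near $0$,
$$\Delta\alpha=O(|\alpha|+\beta^2),\qquad\Delta\beta=O(|\beta|).\tag{5}$$
Let $j$ and $n$ be the orders of vanishing of $\alpha$ and $\beta$ at $0$, so that $1\le j,n\le\infty$.

We first show that $j\ge2n+2$. Otherwise $j$ is finite, and by (5) the lowest homogeneous term of $\alpha$ is harmonic. Being even in $v$, it equals $c\operatorname{Re}w^j$ with $c\ne0$. Inequality (3) with $A=[-s,s]$ then gives
$$0\ge\int_{-s}^s\alpha\,dv=\frac{2c}{j+1}\operatorname{Im}(u+is)^{j+1}+O(|u+is|^{j+2}),\qquad s>0.$$
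This is impossible, since the leading term takes both signs in the upper half-plane.

Next suppose that $n$ is finite. By (5) the lowest term of $\beta$ is $c\operatorname{Im}w^n$ with $c\ne0$. On the real axis we therefore have $\psi_v(u)=cnu^{n-1}+O(|u|^n)$. Applying (4) with $v=cu^n$ and $u\to+0$, we get
$$c^2nu^{2n-1}+O(u^{2n})=\psi(u+iv)-\psi(u)\le\psi_0(u)-\psi(u)=-\alpha(u)=O(u^{2n+2}),$$
which is again impossible.

Thus $n=j=\infty$. By analyticity, $R_\Omega=R_G$ in the component $W$ of $\Omega\cap G$ containing $0$. At a finite boundary point of $W$ one of the two radii vanishes, and by continuity so does the other. Hence $\partial W$ meets neither $\Omega$ nor $G$, so $\Omega=W=G$. Since $|f'(0)|=R_G(0)$, the function $f$ is a universal covering map onto $G$, and $f(z)=F(\varepsilon z)$.

We turn to part 2. The functions $(u-t)^+$ and $(t-u)^+$ are uniform limits of their convolutions with Gaussian kernels. These convolutions are real-analytic and have positive second derivatives. By Proposition 5 a), the required inequality holds for $(u-t)^+$ and $(t-u)^+$. An arbitrary convex function has the form
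$$\Phi(u)=\Phi(0)+cu+\int_{t\ge0}(u-t)^+d\nu(t)+\int_{t<0}(t-u)^+d\nu(t),\qquad\nu\ge0.\tag{6}$$
The means of subharmonic functions increase with $r$, so the general case follows by monotone convergence. ∎

*Proof of Theorem 1.* We first verify the mapping property of $P_{l,d}$ for $d>0$. Write $K=K(k)$ and $K'=K(\sqrt{1-k^2})$. The function $\operatorname{sn}\zeta$ maps the rectangle $|\operatorname{Re}\zeta|<K$, $0<\operatorname{Im}\zeta<K'$ onto the upper half-plane. Its lower side goes to $(-1,1)$, and its upper side to the complement of $[-1/k,1/k]$ in the extended real line.

Hence $(l/\pi)\operatorname{artanh}\operatorname{sn}\zeta$ maps the rectangle onto the strip $0<v<l/2$, and takes these two sides to the real axis and to the interval $|u|<d/2$, $v=l/2$. Repeated reflection in the horizontal sides yields a conformal map of the strip $|\operatorname{Re}\zeta|<K$ onto $C(l,d)$. Finally, $(4K/\pi)\arctan z$ maps $U$ onto that strip. For all $d\ge0$ we have
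$$P_{l,d}'(0)=4lK/\pi^2,\qquad X_l(P_{l,d})=(-d/2,d/2).$$
Also $X_l(L)=\mathbb R\setminus(b/2+b\mathbb Z)$. So the functions named in the theorem satisfy its hypotheses and give equality.

Now assume $a_0=0$ and put $\Omega=f(U)$. Under either hypothesis $X=X_l(f)\ne\mathbb R$. The section of $\Omega^l$ by each of the lines
$$v\in l/2+l\mathbb Z\tag{7}$$
is a copy of $X$. In particular $\Omega^l\neq\mathbb C$, and Theorem 3 applies. Let $F:U\to G$ be the covering map with $F(0)=0$.

Apply Theorem 3 a second time, to $F$ and $G$, with the roles of the axes interchanged. In place of $l$ use the parameter $\infty$ for part 1 and the parameter $b$ for part 2. In the first case the new symmetrized set omits the points of the lines (7) with $|u|\ge d/2$. In the second case it omits the points of these lines with $u\in b/2+b\mathbb Z$, because the open set $X$ contains no closed interval of length $b$.

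The new covering map $F_1$ is therefore subordinate to $P$, where $P=P_{l,d}$ in part 1 and $P=L$ in part 2. Thus
$$|a_1|\le|F'(0)|\le|F_1'(0)|\le|P'(0)|.$$
If $|a_1|=|P'(0)|$, then Theorem 3 and Schwarz's lemma give $f(z)=P(\varepsilon z)$.

Every regular function $\varphi$ with $\varphi(0)=0$ satisfies $\|\varphi\|_2^2=2M((\operatorname{Re}\varphi)^2)=2M((\operatorname{Im}\varphi)^2)$. Hence part 2 of Theorem 3 and Littlewood's subordination theorem give $\|f\|_2\le\|F\|_2\le\|F_1\|_2\le\|P\|_2$. ∎

*Proof of Theorem 2.* We normalize by $a_0=0$ and $l=\pi/2$, so that $p'(0)=1$, and take $\Omega=f(U)$. Since $X=\varnothing$, the domain $G$ lies in the strip $p(U)$, and $F$ is subordinate to $p$. By Theorem 3 and Littlewood's theorem,
$$M(\Phi(\operatorname{Re}f))\le M(\Phi(\operatorname{Re}p))\tag{8}$$
for every convex $\Phi$.

We begin with part 3. For $0<q\le2$ and $\eta>0$, the function $\Psi=(|w|^2+\eta)^{q/2}$ has Laplacian
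$$q^2(|w|^2+\eta)^{q/2-1}+q(2-q)\eta\,(|w|^2+\eta)^{q/2-2},$$
which is positive and nonincreasing in $|v|$. Proposition 5 b) and subordination give $M(\Psi\circ f)\le M(\Psi\circ p)$. Letting $\eta\to0$ proves the inequality of the norms. Moreover, $\|p\|_2^2=\sum_{j\ge0}(2j+1)^{-2}=\pi^2/8=l^2/2$.

In particular $f\in H^2$. For Lipschitz $\Phi$, both sides of (8) are thus the means of the boundary values.

To prove part 1, rotate the disk so that $a_n\ge0$, and put
$$x(\theta)=\operatorname{Re}f(e^{i\theta}),\qquad x_0(\theta)=\operatorname{Re}p(e^{in\theta})=\tfrac12\ln|\cot(n\theta/2)|.$$
The function $\Phi(u)=\frac12\ln\cosh2u$ is Lipschitz and strictly convex, and $\Phi'(x_0)=\tanh2x_0=\cos n\theta$. Therefore
$$\Phi(x)-\Phi(x_0)\ge(x-x_0)\cos n\theta$$
almost everywhere, with equality only where $x=x_0$. The function $x_0$ is equimeasurable with $\operatorname{Re}p(e^{i\theta})$, so by (8) the mean of the left side is at most $0$. The mean of the right side is $(a_n-1)/2$. Hence $a_n\le1$. If $a_n=1$, then $x=x_0$ almost everywhere, and so $f(z)=p(z^n)$. Conversely, the functions $p(\varepsilon z^n)$ map $U$ onto the strip and give equality.

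It remains to prove part 2. For a function $y$ harmonic in $U$ put
$$y^\star(re^{i\theta})=\sup\Big\{\int_Ey(re^{i\vartheta})\,d\vartheta:\ E\subset[-\pi,\pi],\ \operatorname{mes}E=2\theta\Big\},\qquad0\le\theta\le\pi .$$
By Baernstein's theorem [4], $y^\star$ is subharmonic in the upper half-disk. For any integrable function on a circle $|z|=r$, the star function and the integral $N(t)=\int_{-\pi}^\pi(y(re^{i\vartheta})-t)^+d\vartheta$ determine each other by the elementary formulas
$$y^\star(re^{i\theta})=\inf_t\,\big(N(t)+2\theta t\big),\qquad N(t)=\max_\theta\,\big(y^\star(re^{i\theta})-2\theta t\big).\tag{9}$$

Take $y(z)=\operatorname{Re}f(\rho z)$ with $\rho<1$, and $y_0=\operatorname{Re}p$. On each circle $y_0$ is even in $\theta$ and decreasing on $[0,\pi]$. Hence
$$y_0^\star(z)=2\operatorname{Im}\sum_{j\ge0}\frac{z^{2j+1}}{(2j+1)^2},$$
which is harmonic. Both $y^\star$ and $y_0^\star$ are continuous in the closed half-disk and vanish on its diameter. By (8) and the first formula in (9), $y^\star\le y_0^\star$ on the semicircle. By the maximum principle the same holds in the half-disk.

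The second formula in (9) now gives part 2 for $\Phi(u)=(u-t)^+$, on letting $\rho\to1$. Since $\operatorname{Re}f$ and $\operatorname{Re}p$ have mean zero, it also holds for $(t-u)^+$. By (6) it holds for every convex $\Phi$. ∎

## LITERATURE CITED

1. W. K. Hayman, *Multivalent Functions*, Cambridge Univ. Press (1958).
2. V. N. Dubinin, "On a conjecture of Hayman," Nauchn. Tr. Kubansk. Gos. Univ., No. 217, 26–34 (1976).
3. V. N. Dubinin, "Coverings of vertical segments under a conformal mapping," Math. Notes, **28**, 476–480 (1980).
4. A. Baernstein II, "Integral means, univalent functions and circular symmetrization," Acta Math., **133**, 139–169 (1974).
5. A. Weitsman, "Symmetrization and the Poincaré metric," Ann. of Math., **124**, 159–169 (1986).
6. A. E. Fryntov, "An extremal problem of potential theory," Dokl. Akad. Nauk SSSR, **300** (1988).
7. A. Baernstein II, "An extremal problem for certain subharmonic functions in the plane," Rev. Mat. Iberoam., **4**, No. 2, 199–218 (1988).
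8. A. Baernstein II, A. Eremenko, A. Fryntov, and A. Solynin, "Sharp estimates for hyperbolic metrics and covering theorems of Landau type," Ann. Acad. Sci. Fenn. Math., **30**, 113–133 (2005).
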